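\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Symmetric designs and the orders of their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

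\begin{abstract}
In this article, we study how large the automorphism group of a symmetric design can be. We prove that a nontrivial symmetric $(v,k,\lambda)$ design has at most $v^{\log_2 v+O(\log\log v)}$ automorphisms. The main term is attained by the projective spaces over the field with two elements. For $k\leq v/2$ and $d=\log v/\log(v/k)$, we also prove the bound $v^{O(d+\log\log v)}$, whereas every projective space over a finite field has more than $v^{d-1}$ automorphisms. We assume nothing about $\lambda$ or about transitivity, and we do not use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{symmetric $(v,k,\lambda)$ design} $\Dmc=(\Pmc,\Bmc)$ has $v$ \emph{points} and $v$ \emph{blocks}, where each block is a set of $k$ points and any two points lie on exactly $\lambda$ blocks. It follows that each point lies on $k$ blocks and that any two blocks share $\lambda$ points. We call $\Dmc$ \emph{nontrivial} when $2<k<v-1$. The permutations of $\Pmc$ which preserve $\Bmc$ form the \emph{automorphism group} $\Aut(\Dmc)$. A subgroup is \emph{flag-transitive} if it has a single orbit on incident point-block pairs. All logarithms are to base $2$, and the remaining notation is collected in Section~\ref{sec:defn}.

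The aim of this paper is to find out how much symmetry a symmetric design can have. The known classification theorems suggest that the projective spaces are extremal. Kantor \cite{Kantor} determined the symmetric designs with a $2$-transitive group. Alavi, Bayat and Daneshkhah \cite{ABD} proved that if $\lambda$ is prime and $\Dmc$ admits a flag-transitive and point-primitive almost simple group of Lie type, then $\Dmc$ is the point-hyperplane design of a projective space or has at most $45$ points. Their work has been continued for affine groups \cite{ABDM}, for sporadic groups \cite{AD} and for $\gcd(k,\lambda)$ prime \cite{LSZ}. Results of this kind assume a strong form of transitivity and depend on the classification of finite simple groups. Here we drop all hypotheses on the group and on $\lambda$, and show that no symmetric design has substantially more automorphisms than a binary projective space of comparable size.

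\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every nontrivial symmetric $(v,k,\lambda)$ design $\Dmc$ satisfies
\[
|\Aut(\Dmc)|\leq v^{\log v+C\log\log v}.
\]
\end{theorem}

The point-hyperplane design of $\PG_{m-1}(2)$ has more than $v^{\log v}/4$ automorphisms, so the main term is exact. Over larger fields, the right exponent is the dimension of the space. This suggests attaching to an arbitrary symmetric design the number
\begin{equation}\label{eq:d}
d=\frac{\log v}{\log (v/k_0)},\qquad\text{where } k_0=\min\{k,v-k\}.
\end{equation}
A projective space over a finite field has more than $v^{d-1}$ automorphisms (Example~\ref{ex:proj}). Our second result shows that $d$ controls the automorphism group of every symmetric design.

\begin{theorem}\label{thm:dim}
There is an absolute constant $C$ such that every nontrivial symmetric $(v,k,\lambda)$ design $\Dmc$ satisfies
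\[
|\Aut(\Dmc)|\leq v^{C(d+\log\log v)}.
\]
\end{theorem}

Bounds of this order were known at the two ends of the range of parameters: $v^{O(\log\log v)}$ for projective planes \cite{Miller}, and $v^{O(\log v)}$ for Hadamard designs \cite{CC,Leon}. To our knowledge, the best bound recorded for arbitrary parameters comes from Babai's argument \cite{Babai80}, by which $O(v\log v/(k-\lambda))$ random blocks distinguish all pairs of points; see also \cite{Bailey}. The resulting exponent can be of order $\sqrt v\log v$. The closest analogues of our results are the bounds for Steiner designs in \cite{BW,CST} and for strongly regular graphs in \cite{BCSTW,Wilmes}, the latter being quasipolynomial in certain ranges of the parameters.

Our proofs also give an isomorphism test. Babai and Luks \cite{BL} obtained the running time $v^{O(\log\log v)}$ for bounded $\lambda$, and Babai's algorithm for general graphs \cite{Babai16} has a higher power of $\log v$ in the exponent than the one below.

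\begin{corollary}\label{cor:main}
Let $\Dmc$ be a nontrivial symmetric $(v,k,\lambda)$ design.
\begin{enumerate}[\rm (a)]
\item Isomorphism with $\Dmc$ can be tested in time $v^{\log v+O(\log\log v)}$.
\item If $\lambda\leq v^{1-\delta}$ with $\delta>0$, then $|\Aut(\Dmc)|\leq v^{O(1/\delta+\log\log v)}$, and isomorphism with $\Dmc$ can be tested within a time bound of the same form.
\end{enumerate}
\end{corollary}

\subsection{Outline of proofs}\label{sec:outline}
We use the classical method of individualisation and refinement: we single out a few points and blocks, and pass to the coarsest tactical decomposition in which each of them is a class. Random choices made in several stages and analysed by second moments already appear in \cite{BW,CST}. We measure progress by the number $s$ of classes, which in a symmetric design is the same for points and for blocks. We may therefore work on whichever side is more convenient.

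Lemma~\ref{lem:large} shows that, on one of the two sides, a quarter of the classes are large. One further element then multiplies $s$ by a constant, and this already gives the bound $v^{O(\log v)}$ (Proposition~\ref{prop:finish}). In Proposition~\ref{prop:growth}, we cut large classes by intersections of random blocks and obtain polynomial growth of $s$. This needs $O(\log\log v)$ rounds of $O(d)$ elements each (Proposition~\ref{prop:small}). For large $d$, we make the early rounds cheaper by carrying them out inside small sets of points and blocks chosen in advance (Proposition~\ref{prop:big}). Theorem~\ref{thm:dim} follows, and it reduces Theorem~\ref{thm:main} to the case where $v/k_0$ is bounded. In that case we show that, on average, each new element almost doubles $s$.

\subsection{Definitions and notation}\label{sec:defn}
A \emph{tactical decomposition} of $\Dmc$ is a partition of $\Pmc$ into classes $P_i$ and of $\Bmc$ into classes $Q_j$ such that each block of $Q_j$ contains the same number $a_{ij}$ of points of $P_i$, and each point of $P_i$ lies on the same number $b_{ij}$ of blocks of $Q_j$. There are as many point classes as block classes \cite{Dem}; this also follows by summing \eqref{eq:rows} below.

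Let $X\subseteq\Pmc\cup\Bmc$. Start from the partition $\{\Pmc,\Bmc\}$, make each element of $X$ a class by itself, and repeatedly split classes according to the numbers of incidences with other classes. This process, known as \emph{colour refinement}, ends in a tactical decomposition $\Tmc(X)$. By induction on the steps, every tactical decomposition in which the elements of $X$ are classes refines $\Tmc(X)$. We write $s(X)$ for the number of point classes of $\Tmc(X)$.

A set of points or of blocks is \emph{definable} if it is a union of classes of $\Tmc(X)$, and a point or block is \emph{isolated} if it forms a class. Definable sets remain definable when $X$ is enlarged. If $B\in X$ is a block, then the set of points on $B$ is definable. Two blocks in the same class meet each definable set of points in the same number of points.

Let $\beta(\Dmc)$ be the least size of a set $X$ with $s(X)=v$. The orbits of the elementwise stabiliser of $X$ form a tactical decomposition which refines $\Tmc(X)$. Hence this stabiliser is trivial when $s(X)=v$, and so
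\begin{equation}\label{eq:beta}
|\Aut(\Dmc)|\leq v^{\beta(\Dmc)}.
\end{equation}
We prove both theorems by bounding $\beta(\Dmc)$. Random points and blocks are chosen uniformly and independently. The constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and we have not tried to optimise them.

\section{Examples and Comments}\label{sec:examples}

In this section, we compare our bounds with some familiar designs.

\begin{example}\label{ex:proj}
Let $\Dmc$ be the point-hyperplane design of $\PG_{m-1}(q)$ with $m\geq 3$. Then $v<q^m$ and $v/k>q$, so $d<m$. Since $|\GL_m(q)|>q^{m^2}/4$, we have
\[
|\Aut(\Dmc)|\geq|\PGL_m(q)|>q^{m^2-3}\geq q^{m(m-1)}>v^{d-1}.
\]
Thus Theorem~\ref{thm:dim} is sharp up to the value of $C$ whenever $d\geq\log\log v$ in this family. For $q=2$, we have $|\Aut(\Dmc)|>2^{m^2}/4>v^{\log v}/4$, as claimed after Theorem~\ref{thm:main}.
\end{example}

\begin{example}
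The symplectic designs in Kantor's list \cite{Kantor} have $v=2^{2m}$ points and admit the group $2^{2m}{:}\Sp_{2m}(2)$, whose order exceeds $v^{(\log v)/2}$. So an exponent of order $\log v$ is not confined to projective spaces. The design formed by all $k$-subsets of a $v$-set has $v!$ automorphisms, and hence the theorems fail for trivial designs and for general $2$-designs.
\end{example}

\begin{example}
In a projective plane of order $q$, a set of lines which distinguishes all pairs of points covers all points but at most one, and so it has at least $q$ members. Refinement is therefore essential when $k/v$ is small. For planes, the exponent $O(\log\log v)$ comes from the fact that a proper subplane has order at most $\sqrt q$. Proposition~\ref{prop:growth} takes the place of this fact for arbitrary $\lambda$.
\end{example}

We do not decide whether the terms $\log\log v$ can be replaced by constants, nor whether $|\GL_m(2)|$ is the exact maximum when $v=2^m-1$.

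\section{Preliminaries}\label{sec:pre}

In this section, we prove the counting lemmas needed later. The complement of a nontrivial symmetric design is a nontrivial symmetric design with the same tactical decompositions. We therefore assume that $k\leq v/2$ until the proof of Corollary~\ref{cor:main}, and we put
\[
\e=k/v,\qquad L=\log(1/\e)\geq 1,\qquad n=k-\lambda.
\]
Thus $v=\e^{-d}$. The equation $\lambda(v-1)=k(k-1)$ gives
\[
1\leq\lambda<\e k=\e^2v,\qquad k/2<n<k,\qquad k^2=n+\lambda v.
\]
Each statement below has a dual, obtained by interchanging points and blocks, and we use the duals freely.

\begin{lemma}\label{lem:moments}
For $S,S'\subseteq\Pmc$, we have $\sum_{B\in\Bmc}|B\cap S|=k|S|$, and
\begin{align*}
\sum_{B\in\Bmc}|B\cap S|\,|B\cap S'|&=\lambda|S||S'|+n|S\cap S'|,\\
\sum_{B\in\Bmc}\bigl(|B\cap S|-\e|S|\bigr)^2&=n|S|\bigl(1-|S|/v\bigr).
\end{align*}
\end{lemma}
\begin{proof}
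The first two identities come from counting the blocks through one or two points. The third follows from them, since $k^2=n+\lambda v$.
\end{proof}

Given $\tau$ blocks, a \emph{cell} is the set of points which lie on a prescribed subfamily of them and on none of the others. The intersection of all $\tau$ blocks is called a \emph{$\tau$-flat}.

\begin{lemma}\label{lem:cells}
Let $F$ be the cell of $\tau$ random blocks belonging to a fixed set of indices. Each point lies in $F$ with the same probability $p\geq\e^\tau$, and $p=\e^\tau$ for the flat. Two distinct points both lie in $F$ with probability at most $p^2$. If $S\subseteq\Pmc$, $Z=|F\cap S|$ and $m=p|S|$, then
\[
\E Z=m,\qquad \E Z^2\leq m+m^2,\qquad \mathrm{Var}\,Z\leq m,\qquad \Pr(Z>0)\geq m/(1+m).
\]
\end{lemma}
\begin{proof}
Two distinct points lie on a random block with probability $k(k-1)/(v(v-1))\leq\e^2$. Similarly, they both lie off it with probability at most $(1-\e)^2$. The assertions on probabilities and moments follow by independence, and the last one follows from the Cauchy--Schwarz inequality.
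\end{proof}

The next lemma says that the classes cannot be mostly small on both sides. The part involving the square root is in the spirit of the uncertainty principle of Donoho and Stark \cite{DS}.

\begin{lemma}\label{lem:large}
Suppose that a tactical decomposition has $s$ point classes, and put
\[
t(s)=\max\left\{\frac{v}{200\max\{k,s\}},\ \sqrt{\frac{k}{8s}}\right\}.
\]
Then at least $s/4$ point classes, or at least $s/4$ block classes, have size at least $t(s)$.
\end{lemma}
\begin{proof}
Write $t=t(s)$. The largest point class has size at least $v/s\geq t$, so we may assume that $s\geq4$. Put $x_i=|P_i|$, $y_j=|Q_j|$, $\rho_{ij}=a_{ij}/x_i=b_{ij}/y_j$ and $w_{ij}=x_iy_j(\rho_{ij}-\e)^2$. Lemma~\ref{lem:moments} and its dual give
\begin{equation}\label{eq:rows}
\sum_j w_{ij}=n(1-x_i/v),\qquad \sum_i w_{ij}=n(1-y_j/v).
\end{equation}
Let $I$ and $J$ index the point classes and the block classes of size less than $t$. Suppose for a contradiction that $|I|,|J|>3s/4$. Then \eqref{eq:rows} yields
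\begin{equation}\label{eq:mass}
\sum_{I\times J}w_{ij}\geq n(|I|-1)-n(s-|J|)>n(s/2-1)>ks/8.
\end{equation}
Each term on the left is at most $t^2$, so $t>\sqrt{k/(8s)}$. Hence $t=v/(200\max\{k,s\})$, and each of $\e t$, $st/v$ and $t/k$ is at most $1/200$.

On $I\times J$, the inequality $(\rho_{ij}-\e)^2\leq\rho_{ij}^2+\e^2$ gives
\[
w_{ij}\leq \e^2t^2+a_{ij}(b_{ij}-1)+a_{ij}.
\]
The first terms sum to at most $s^2\e^2t^2=ks(\e t)(st/v)\leq ks/40000$. The second terms are nonnegative for all $i$ and $j$. Intersecting one block of $Q_j$ with the others, we find that $\sum_i a_{ij}(b_{ij}-1)=\lambda(y_j-1)<\e kt$ for $j\in J$. So the second terms sum to at most $ks/200$.

For the third terms, choose one block from each $Q_j$ with $j\in J$, and let $r(\alpha)$ be the number of chosen blocks on the point $\alpha$. Then $\sum_\alpha r(\alpha)^2\leq ks+\lambda s^2$. The set $S=\bigcup_{i\in I}P_i$ has at most $st$ points, and $\lambda<k^2/v$. By the Cauchy--Schwarz inequality,
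\[
\sum_{I\times J}a_{ij}=\sum_{\alpha\in S}r(\alpha)\leq\sqrt{st(ks+\lambda s^2)}\leq ks\sqrt{t/k+st/v}\leq ks/10.
\]
The three bounds add up to less than $ks/8$, contrary to \eqref{eq:mass}.
\end{proof}

\begin{lemma}\label{lem:slow}
There is an absolute constant $c_0>0$ with the following property. If $s=s(X)$ satisfies $s\leq16k$ and $t(s)\geq2$, then adding a suitable element to $X$ multiplies $s(X)$ by at least $1+c_0$. In particular, this holds if $s\leq k/32$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:large} and duality, we may assume that at least $s/4$ point classes $P$ satisfy $|P|\geq t(s)$. For such a class, $|P|\geq2$ and $m:=\e(|P|-1)\geq\e t(s)/2\geq 1/6400$. Fix $\alpha\in P$. For a random block $B$, put $Z=|B\cap P|$ if $\alpha\notin B$, and $Z=0$ otherwise. Then $\E Z=(|P|-1)n/v\geq m/2$, and $\E Z^2\leq m+m^2$ by Lemma~\ref{lem:cells} applied to $P\setminus\{\alpha\}$. So $B$ splits $P$ with probability at least $\Pr(Z>0)\geq m/(4+4m)=\Omega(1)$. Hence some block splits $\Omega(s)$ classes.
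\end{proof}

\begin{lemma}\label{lem:merge}
Let $N$ be a positive integer, and let $W$ be a nonempty definable set whose classes have size at most $x=|W|/(2N)$. Then $W$ contains $N$ disjoint definable sets with sizes in $[x,2x]$. Their union has size at least $|W|/2$.
\end{lemma}
\begin{proof}
Collect classes until their total size first reaches $x$, and repeat. Each set formed has size less than $2x$, so this can be done $N$ times.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:dim} and Corollary~\ref{cor:main}. We keep the notation of Section~\ref{sec:pre}. We first show that it is enough to produce about $k$ classes.

\begin{proposition}\label{prop:finish}
For every $X\subseteq\Pmc\cup\Bmc$, we have
\[
\beta(\Dmc)\leq|X|+O\bigl(1+\max\{0,\log(k/s(X))\}\bigr).
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:slow} for as long as possible. The number of elements added is within the stated bound. Afterwards $s=s(X)$ satisfies either $s>16k$, or $s\leq 16k$ and $t(s)<2$. The latter forces $s>k/32$ and $\e>1/6400$. Put $\e_0=1/25600$. Then one of the following holds:
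\begin{enumerate}[\rm (1)]
\item $\e\geq\e_0$ and $s>k/32$;
\item $\e<\e_0$ and $s>16k$.
\end{enumerate}
We show in each case that $O(1)$ further elements suffice.\smallskip

\noindent\textbf{(1)} Let $\e\geq\e_0$ and $s>k/32$. A random block contains exactly one of two given points with probability $2n/v>\e_0$. So, after adding $r$ random blocks, a point whose class had size at most $M$ fails to be isolated with probability at most $M(1-\e_0)^r$. At least $s/2$ point classes have size at most $2v/s=O(1)$. Hence we obtain $f\geq s/4$ isolated points by adding $O(1)$ blocks.

An isolated point lies on all or none of the blocks of a class $Q$. The dual of Lemma~\ref{lem:moments} therefore gives $f\e^2|Q|^2\leq n|Q|$, so every block class now has size $O(1)$. By the dual of the estimate above, we can add $O(1)$ points so that fewer than $\e_0v/2<n$ blocks are not isolated. Two points in the same class lie on the same isolated blocks. But for distinct points, there are $n$ blocks containing the first and not the second. Thus all points are isolated.\smallskip

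\noindent\textbf{(2)} Let $\e<\e_0$ and $s>16k$. By Lemma~\ref{lem:large} and duality, we may assume that at least $s/4$ point classes have size at least $v/(200s)$. Fewer than $s/8$ point classes have size greater than $8v/s$. So at least $v/1600$ points lie in classes of size at most $8v/s<1/(2\e)$. A random block contains such a point and no other point of its class with probability at least $\e-\e^2/(2\e)=\e/2$. If we add $r=51200$ random blocks, then $r\e/2\leq1$, and the point becomes isolated with probability at least $1-(1-\e/2)^r\geq r\e/4$. For some choice of these blocks, there are therefore $f\geq r\e v/6400=8k$ isolated points.

Let $u=v-f$, and let $u'$ be the number of blocks which are not isolated. Each of these blocks shares all its isolated points with another block, so it contains at most $\lambda<\e f/2$ of them. Lemma~\ref{lem:moments} gives $u'(\e f/2)^2\leq nfu/v\leq\e fu$. Since $\e f\geq8\e k\geq8$, it follows that $u'\leq u/2$. In particular, at least $v/2\geq8k$ blocks are isolated, and the dual argument gives $u\leq u'/2$. Hence $u=0$.
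\end{proof}

We call a nonempty set $\Psi$ of blocks a \emph{$\gamma$-sample} for a set $W$ of points if, for all $S,S'\subseteq W$, the averages of $|B\cap S|$ and of $|B\cap S|\,|B\cap S'|$ over $B\in\Psi$ differ from their averages over $B\in\Bmc$ by at most $\gamma|W|$ and $\gamma|W|^2$, respectively. The set $\Bmc$ itself is a $0$-sample for every $W$.

\begin{proposition}\label{prop:growth}
There are absolute constants $N_0$ and $c\in(0,1)$ with the following property. Let $W$ be the union of $N\geq N_0$ disjoint definable sets of points $P_1,\ldots,P_N$ with sizes in $[x,2x]$, where $\e x\geq1/200$. Let $\Psi$ be a definable $(\e/N)^4$-sample for $W$. Then, after adding at most $16\log|W|/L$ suitable blocks to $X$, there is a definable set $W'\subseteq\Psi$ such that
\begin{enumerate}[\rm (a)]
\item $|W'|\geq c\e^2|\Psi|$, and $|W'|\geq c|\Psi|$ if $N\geq\e^{-2}$;
\item each class in $W'$ has size at most $|W'|/N'$, where $N'=c\min\{N^{3/2},|W|\}$.
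\end{enumerate}
\end{proposition}
\begin{proof}
Put $w=|W|$, $h=\e x$ and $\gamma=(\e/N)^4$, so that $Nx\leq w\leq2Nx$. We take $N_0$ sufficiently large throughout. By Lemma~\ref{lem:moments} and the definition of a sample,
\begin{equation}\label{eq:var}
\frac1{|\Psi|}\sum_{B\in\Psi}\bigl(|B\cap S|-\e|S|\bigr)^2\leq\e|S|+2\gamma w^2\qquad\text{for all } S\subseteq W.
\end{equation}
Put $K=1620$, and call $B\in\Psi$ \emph{good} if
\[
|B\cap W|\geq\e w/2\quad\text{and}\quad\sum_i|B\cap P_i|^2\leq KNh^2.
\]
Since $\e w\geq N/200$, inequality \eqref{eq:var} shows that the first condition fails for a proportion at most $4/(\e w)+8\gamma/\e^2\leq1/4$ of $\Psi$. The sum in the second condition has average at most $N(4h^2+2h+\gamma w^2)\leq405Nh^2$. So at least half of the blocks in $\Psi$ are good.

Let $\tau$ be the least integer for which $\theta:=\e^\tau h\leq N^{-1/8}$, and put $p=\e^\tau$. As $h>N^{-1/8}$, we have $\tau\geq1$ and
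\begin{equation}\label{eq:theta}
\e N^{-1/8}<\theta\leq N^{-1/8}.
\end{equation}
Thus $p>N^{-1/8}/x\geq1/w$, and so $\tau\leq\log w/L$. We shall add to $X$ the blocks which define at most $16$ independent random $\tau$-flats. For each of these flats $F$, the sets $P_i\cap F$ become definable.

Fix a good block $B$ and put $S=B\cap W$, so that $|S|\geq\e w/2\geq Nh/2$. Let $Q$ and $Q'$ be the classes of $B$ before and after the new blocks are added. Then $Q'\subseteq Q\subseteq\Psi$. Every $B'\in Q$ satisfies $|B'\cap P_i|=|B\cap P_i|$ for all $i$, and hence
\begin{equation}\label{eq:pairs}
p^2\sum_i|B\cap P_i|\,|B'\cap P_i|\leq KN\theta^2.
\end{equation}
We now estimate $|Q'|$ in two cases.\smallskip

\noindent\textbf{(1)} Let $\theta\geq N^{-7/8}$. By \eqref{eq:theta}, this is always the case if $N\geq\e^{-2}$. Call $B'\in\Psi$ \emph{close} if $|B'\cap S|\geq3|S|/4$. Since $\e\leq1/2$, inequality \eqref{eq:var} shows that the proportion of close blocks in $\Psi$ is at most
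\[
16(\e|S|+2\gamma w^2)/|S|^2=O(1/w+1/N^2).
\]

Suppose that $B'\in Q$ is not close, and let $F$ be one random $\tau$-flat. The variable $Z=|F\cap(S\setminus B')|$ has mean $m\geq N\theta/8$, and $\Pr(Z<m/2)\leq4/m$ by Lemma~\ref{lem:cells}. Let $Y$ count the pairs $(\alpha,\alpha')$ of points of $F$ which lie in the same $P_i$ and satisfy $\alpha\in S\setminus B'$ and $\alpha'\in B'$. The two points of such a pair are distinct, so $\E Y\leq KN\theta^2$ by \eqref{eq:pairs}. Thus $\Pr(Y\geq m/2)\leq16K\theta$. If $Y<Z$, then some $\alpha\in F\cap(S\setminus B')$ occurs in no pair, and the set $P_i\cap F$ containing $\alpha$ meets $B$ but not $B'$. Hence the probability that no set $P_i\cap F$ distinguishes $B$ from $B'$ is $O(1/(N\theta)+\theta)=O(N^{-1/8})$.

With $16$ independent flats, we obtain $\Pr(B'\in Q')=O(N^{-2})$. Therefore $\E|Q'|\leq y$, where $y=O(|\Psi|(1/w+1/N^2))$ does not depend on $B$. Let $W'$ be the union of the new classes in $\Psi$ of size at most $2y$. Each good block lies in $W'$ with probability at least $1/2$, so $|W'|\geq|\Psi|/4$ for some choice of the flats. Then $|W'|/(2y)=\Omega(\min\{w,N^2\})$, and both (a) and (b) hold.\smallskip

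\noindent\textbf{(2)} Let $\theta<N^{-7/8}$, and put $\eta=\e+\theta$. By \eqref{eq:theta},
\begin{equation}\label{eq:eta}
\eta<2\theta N^{1/8}<2N^{-3/4}\quad\text{and}\quad N\theta>\e.
\end{equation}
Choose disjoint subsets $S_1,S_2$ of $S$, each of size $\sigma=\lfloor|S|/2\rfloor\geq\e w/8$. Take two independent random $\tau$-flats $F_1,F_2$. For $j=1,2$, the variable $Z_j=|F_j\cap S_j|$ has mean $m=p\sigma\geq N\theta/8$.

For $B'\in Q$, let $Y_j(B')$ count the pairs $(\alpha,\alpha')$ of points of $F_j$, possibly equal, which lie in the same $P_i$ and satisfy $\alpha\in S_j$ and $\alpha'\in B'$. By \eqref{eq:pairs},
\[
\E Y_j(B')\leq p|B'\cap S_j|+8K\theta m.
\]
If $B'\in Q'$, then $B'$ meets every set $P_i\cap F_j$ which $B$ meets, and so $Y_j(B')\geq Z_j$. It follows that $|Q'|Z_1Z_2\leq\sum_{B'\in Q}Y_1(B')Y_2(B')$.

The average of $|B'\cap S_j|$ over $B'\in\Psi$ is at most $\e\sigma+\gamma w\leq2\e\sigma$. As $S_1$ and $S_2$ are disjoint, the average of $|B'\cap S_1|\,|B'\cap S_2|$ is at most $\e^2\sigma^2+\gamma w^2\leq2\e^2\sigma^2$. The independence of the two flats now gives
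\[
\E\bigl(|Q'|Z_1Z_2\bigr)\leq\sum_{B'\in\Psi}\prod_{j=1}^2\bigl(p|B'\cap S_j|+8K\theta m\bigr)\leq(8K\eta)^2m^2|\Psi|.
\]
Put $y=2(8K\eta)^2|\Psi|$. Then the event $|Q'|>y$ contributes at most $m^2/2$ to $\E(Z_1Z_2)=m^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:cells},
\[
\Pr(|Q'|\leq y)\geq\frac{(m^2/2)^2}{(m+m^2)^2}=\Omega\bigl(\min\{1,N\theta\}^2\bigr).
\]
Let $W'$ be the union of the new classes in $\Psi$ of size at most $y$. Summing over the good blocks, we see that $|W'|=\Omega(\min\{1,N\theta\}^2|\Psi|)$ for some choice of the flats. By \eqref{eq:eta}, this gives $|W'|=\Omega(\e^2|\Psi|)$ and
\[
|W'|/y=\Omega\bigl(\min\{1/\eta,N\theta/\eta\}^2\bigr)=\Omega(N^{3/2}),
\]
as required.
\end{proof}

\begin{proposition}\label{prop:small}
We have $\beta(\Dmc)=O(d\log\log v)$.
\end{proposition}
\begin{proof}
We may assume that $v$ is large. Since $k>\sqrt v$, Lemma~\ref{lem:slow} provides a set $X$ of size $O(\log\log v)$ with $s(X)\geq(\log v)^8$.

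Put $s=s(X)$ and $U=\min\{s,k/s\}$, and suppose that $U\geq(\log v)^8$. By Lemma~\ref{lem:large} and duality, we may assume that at least $s/4$ point classes have size at least $t(s)\geq\max\{1/(200\e),\sqrt{U/8}\}$. Their sizes lie in at most $2\log v$ intervals $[x,2x]$ with $x\geq t(s)$. So one of these intervals contains the sizes of $N\geq s/(8\log v)$ classes. Apply Proposition~\ref{prop:growth} to these classes with $\Psi=\Bmc$. After adding at most $16d$ blocks, the number of block classes is at least
\[
c\min\{N^{3/2},Nx\}\geq\frac{c\,s\,U^{1/2}}{(8\log v)^{3/2}}\geq sU^{1/4}.
\]
This step raises $s$ to at least $s^{5/4}$ if $s\leq\sqrt k$, and otherwise it lowers $k/s$ to at most $(k/s)^{3/4}$. After $O(\log\log v)$ steps we have $k/s<(\log v)^8$, and Proposition~\ref{prop:finish} completes the proof.
\end{proof}

\begin{proposition}\label{prop:big}
There is an absolute constant $d_0$ such that $\beta(\Dmc)=O(d+\log\log v)$ whenever $d\geq d_0$.
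\end{proposition}
\begin{proof}
Fix an integer $A\geq N_0$ which is large in terms of the constant $c$ of Proposition~\ref{prop:growth}, and then take $d_0$ large in terms of $A$. Note that $v\geq2^{d_0}$. Define
\[
N_1=A,\qquad N_{j+1}=\lfloor N_j^{5/4}\rfloor,\qquad R_j=N_j\e^{-A}.
\]
Let $J$ be the first index with $N_J\geq v^{2/3}$. Then
\begin{equation}\label{eq:J}
N_J\leq v^{5/6},\qquad J=O(\log\log v),\qquad\sum_{j\leq J}\log N_j=O(\log v).
\end{equation}
Let $\tau_j$ be the largest integer $\tau\geq0$ with $\e^\tau v\geq R_j^{16}$, or $0$ if there is none, and put $M_j=\e^{\tau_j}v$. Thus $\tau_j\leq d$ and $M_j<R_j^{16}/\e$, and $M_j\geq R_j^{16}$ whenever $\tau_j>0$. Moreover, $\tau_1>0$ since $d_0$ is large, and $\tau_J=0$. We proceed in three steps.\smallskip

\noindent\textbf{(1)} We first choose the sets in which we shall work. Take a sequence of $\lfloor d\rfloor$ random blocks and a sequence of $\lfloor d\rfloor$ random points. For odd $j$, let $\Phi_j$ be the set of points on the first $\tau_j$ blocks. For even $j$, let $\Phi_j$ be the set of blocks through the first $\tau_j$ points. Then $\Phi_j$ and $\Phi_{j+1}$ are independent. We claim that, with positive probability,
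\begin{enumerate}[\rm (i)]
\item $M_j/2\leq|\Phi_j|\leq2M_j$ for all $j\leq J+1$;
\item $\Phi_{j+1}$ is an $R_j^{-6}$-sample for $\Phi_j$ for all $j\leq J$ (in the dual design if $j$ is even).
\end{enumerate}

Condition (i) is trivial if $\tau_j=0$. Otherwise it fails with probability at most $4/M_j\leq4R_j^{-16}$, by Lemma~\ref{lem:cells}. Condition (ii) is trivial if $\tau_{j+1}=0$. Otherwise put $M=M_{j+1}\geq R_j^{16}$, assume by duality that $j$ is odd, and condition on $\Phi_j$, which we may take to be nonempty. For any set $\mathcal S$ of blocks, Lemma~\ref{lem:cells} shows that
\[
\Delta(\mathcal S)=\bigl|\,|\Phi_{j+1}\cap\mathcal S|/M-|\mathcal S|/v\,\bigr|
\]
has expectation at most $M^{-1/2}$. Also, the proportion of $\Phi_{j+1}$ lying in $\mathcal S$ differs from $|\mathcal S|/v$ by at most $\Delta(\mathcal S)+\Delta(\Bmc)$. Write $\Bmc_\alpha$ for the set of blocks on $\alpha$. Summing over points and over ordered pairs of points, we see that (ii) holds for $j$ provided that
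\[
\Delta(\Bmc)+\frac1{|\Phi_j|}\sum_{\alpha\in\Phi_j}\Delta(\Bmc_\alpha)+\frac1{|\Phi_j|^2}\sum_{\alpha,\alpha'\in\Phi_j}\Delta(\Bmc_\alpha\cap\Bmc_{\alpha'})\leq R_j^{-6}.
\]
The left side has expectation at most $3R_j^{-8}$, so this fails with probability at most $3R_j^{-2}$. The total probability of failure is at most $7\sum_{N\geq A}N^{-2}<1$, which proves the claim. Fix sequences satisfying (i) and (ii), and let $X$ consist of their at most $2d$ members. Every $\Phi_j$ is now definable.\smallskip

\noindent\textbf{(2)} We next enlarge $X$ so that, successively for $j=1,\ldots,J$, the set $\Phi_j$ contains $N_j$ disjoint definable sets with sizes in some interval $[x_j,2x_j]$, whose union $W_j$ satisfies
\begin{equation}\label{eq:ind}
|W_j|\geq\e^A|\Phi_j|,\qquad\text{and}\qquad|W_j|\geq cv/2\ \text{ if }\tau_j=0.
\end{equation}
For $j=1$, add $A$ random blocks, and consider the $A$ cells consisting of the points on exactly one of them. Each meets $\Phi_1$ in a set of expected size $m=\e(1-\e)^{A-1}|\Phi_1|\geq\e^A|\Phi_1|>9A$. By Lemma~\ref{lem:cells}, all $A$ sizes lie in $[2m/3,4m/3]$ with probability at least $1-9A/m>0$. This gives $W_1$.

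Suppose that $W_j$ has been found, where $j\leq J$. By (ii) and \eqref{eq:ind}, the set $\Phi_{j+1}$ is a $\gamma$-sample for $W_j$ with $\gamma=R_j^{-6}\e^{-2A}\leq(\e/N_j)^4$. If $\tau_j>0$, then $|W_j|\geq\e^AR_j^{16}/2\geq R_j^{15}$. If $\tau_j=0$, then $|W_j|\geq cv/2$, while $N_j\leq v^{5/6}$ and $1/\e\leq v^{1/d_0}$. In both cases $x_j\geq|W_j|/(2N_j)\geq1/\e$. So Proposition~\ref{prop:growth}, or its dual, applies with $\Psi=\Phi_{j+1}$. It yields a set $W'\subseteq\Phi_{j+1}$ whose classes have size at most $|W'|/N'$, where
\begin{equation}\label{eq:Nprime}
N'\geq\tfrac12c^2\min\{N_j^{3/2},v\}.
\end{equation}

If $j<J$, then $N'\geq c^2N_j^{3/2}/2\geq2N_{j+1}$, as $A$ is large. Lemma~\ref{lem:merge} now gives $N_{j+1}$ sets whose union satisfies
\[
|W_{j+1}|\geq|W'|/2\geq c\e^2|\Phi_{j+1}|/2\geq\e^A|\Phi_{j+1}|.
\]
If moreover $\tau_{j+1}=0$, then $\e^{1-d}=\e v<R_{j+1}^{16}\leq N_j^{20}\e^{-16A}$. Since $d_0$ is large, this forces $N_j\geq\e^{-2}$, and so $|W_{j+1}|\geq cv/2$ by Proposition~\ref{prop:growth}(a). Thus \eqref{eq:ind} holds for $j+1$.\smallskip

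\noindent\textbf{(3)} We finally count the elements used. By \eqref{eq:Nprime}, the application of Proposition~\ref{prop:growth} with $j=J$ leaves at least $c^2v/2$ classes. So $O(1)$ further elements suffice, by Proposition~\ref{prop:finish}. The $j$th application adds at most
\[
16\log(2M_j)/L=O(1+\log N_j/L)
\]
elements. By \eqref{eq:J}, these numbers sum to $O(\log\log v+d)$. Only $2d+A$ elements at most were chosen beforehand, and the result follows.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:dim}.}
We apply Proposition~\ref{prop:small} if $d<d_0$, and Proposition~\ref{prop:big} otherwise. In either case,
\begin{equation}\label{eq:dim}
\beta(\Dmc)\leq C_1(d+\log\log v)
\end{equation}
for an absolute constant $C_1$. The theorem follows from \eqref{eq:beta}.\qed\smallskip

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
By \eqref{eq:beta}, it suffices to show that
\begin{equation}\label{eq:main}
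\beta(\Dmc)\leq\log v+O(\log\log v).
\end{equation}
If $L\geq C_1$, then this follows from \eqref{eq:dim}, because $d=\log v/L$. Suppose therefore that $L<C_1$. Starting from the empty set, we enlarge $X$ in rounds for as long as $u=\log(k/s(X))$ is at least $20L$.

In each round, put $s=s(X)$ and $\tau=\lfloor(u-3)/(2L)\rfloor$. By Lemma~\ref{lem:large} and duality, we may assume that at least $s/4$ point classes have size at least $2^{(u-3)/2}\geq\e^{-\tau}$. By Lemma~\ref{lem:cells}, each of the $2^\tau$ cells of $\tau$ random blocks meets a given one of these classes with probability at least $1/2$. So we can add $\tau$ blocks to $X$ and multiply $s$ by at least $2^{\tau-3}$. Since $u\geq20L$, we have
\[
\tau-3\geq\frac u{2L}-\frac{11}2\geq\frac u{5L}.
\]
Thus each round replaces $u$ by at most $(1-1/(5L))u$, and there are $O(\log\log v)$ rounds.

The number of point classes starts at $1$ and never exceeds $v$. Hence the sum of the numbers $\tau-3$ over all rounds is at most $\log v$, and so $|X|\leq\log v+O(\log\log v)$ at the end. At this stage $u<20C_1$, and Proposition~\ref{prop:finish} gives \eqref{eq:main}.\qed\smallskip

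\noindent\textbf{Proof of Corollary~\ref{cor:main}.}
Put $\beta=\beta(\Dmc)$. Given a sequence of points and blocks, colour refinement runs in polynomial time and labels the resulting classes in a way that is preserved by isomorphisms. By trying all sequences in order of length, we find one of length $\beta$ which isolates every point of $\Dmc$. For each sequence of length $\beta$ in a second design, the labels leave at most one candidate for an isomorphism taking the first sequence to it, and this candidate can be checked directly. The total time is $(2v)^\beta v^{O(1)}$, which is $v^{\beta+O(1)}$ by \eqref{eq:main}. This proves (a).

For (b), note that $v/\lambda=v(v-1)/(k(k-1))\leq\frac32(v/k)^2\leq(v/k_0)^3$, since $k\geq3$, $k\geq k_0$ and $v/k_0\geq2$. By \eqref{eq:d}, we obtain $d\leq3\log v/\log(v/\lambda)\leq3/\delta$. Both assertions now follow from \eqref{eq:dim}.\qed

\end{document}
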